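# A surgery triangle for every object of the Fukaya category

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zemke derived the Heegaard Floer surgery formulas from an exact triangle which writes the longitude of a pointed torus as a cone on two meridians with infinite rank local systems. We extend this triangle to every object of the derived Fukaya category. The result is an equivalence between that category and the category of type-$D$ modules over the knot surgery algebra which satisfy a localization condition. After idempotent completion, the same holds for a product of any number of tori and the link surgery algebra. As an application, the link surgery module of a 3-manifold with any number of torus boundary components is represented by an object of the Fukaya category of the product of these tori. This object does not depend on the boundary parametrization.

## 1. Introduction

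This paper concerns the surgery formulas for the Heegaard Floer complex $\mathbf{CF}^-$ over $\mathbb F[[U]]$, where $\mathbb F=\mathbb Z/2$. Ozsváth and Szabó [OS08] describe the complex of a knot surgery as a mapping cone. Manolescu and Ozsváth [MO25] describe the complex of a link surgery as a hypercube. Zemke [Zem21] encoded both as type-$D$ modules over the *knot surgery algebra* $\mathfrak K$ and its tensor powers.

The algebra is built from two rings and two homomorphisms. Let $R_0$ be the $U$-adic completion of $\mathbb F[\mathscr U,\mathscr V]$, where $U=\mathscr U\mathscr V$. Let $R_1$ be the $U$-adic completion of $\mathbb F[U,T^{\pm1}]$. The homomorphisms $R_0\to R_1$ are
$$\phi^\sigma(\mathscr U^i\mathscr V^j)=U^iT^{j-i},\qquad \phi^\tau(\mathscr U^i\mathscr V^j)=U^jT^{j-i}.$$

In [Zem23], Zemke traced the surgery formulas to one statement about a torus. The torus carries a longitude $\beta_\lambda$ and a parallel curve $K$, the *shadow*, through two adjacent basepoints $w$ and $z$. A meridian $\beta_0$ passes between the basepoints. A second meridian $\beta_1$, wound along $K$, does not. His main theorem is the equivalence
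$$\beta_\lambda\simeq \operatorname{Cone}\big(\langle\theta_\sigma^+,\phi^\sigma\rangle+\langle\theta_\tau^+,\phi^\tau\rangle\colon \beta_0^{R_0}\to\beta_1^{R_1}\big),\tag{1.1}$$
where $\theta^+_\sigma,\theta_\tau^+\in\beta_0\cap\beta_1$ are the top generators with respect to $w$ and $z$. Our goal is to extend (1.1) to an equivalence of categories.

### 1.1. A triangle for every object

A finitely generated type-$D$ module over $\mathfrak K$ is a quadruple $P=(P_0,P_1,s,t)$. Here $P_i$ is a finitely generated free complex over $R_i$, and $s,t\colon P_0\to P_1$ are chain maps, semilinear over $\phi^\sigma$ and $\phi^\tau$. We call $P$ *cartesian* if the two induced maps
$$R_1\otimes_{\phi^\sigma}P_0\to P_1\quad\text{and}\quad R_1\otimes_{\phi^\tau}P_0\to P_1$$
are homotopy equivalences.

Let $\mathcal F_1$ be the Fukaya category of the pointed torus over $\mathbb F[[U]]$. Its objects are essential simple closed curves with rank one local systems.

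**Theorem 1.1.**

1. *For every twisted complex $\gamma$ in $\mathcal F_1$ there is a cartesian module $P$, unique up to homotopy equivalence, such that*
$$\gamma\simeq \operatorname{Cone}\big(\langle\theta_\sigma^+,s\rangle+\langle\theta_\tau^+,t\rangle\colon \beta_0^{P_0}\to\beta_1^{P_1}\big).$$
2. *Every cartesian module arises in this way.*
3. *If $\gamma,\gamma'$ correspond to $P,P'$, there is a homotopy equivalence $CF(\gamma,\gamma')\simeq\operatorname{Mor}(P,P')$. On homology these equivalences respect composition.*

The equivalence in (1) is given by a Floer cycle $\Phi$ from $\gamma$ to the cone, such that $\mu_2(-,\Phi)$ is a homotopy equivalence on $CF(\alpha,-)$ for every object $\alpha$. Equation (1.1) is the case $P=(R_0,R_1,\phi^\sigma,\phi^\tau)$.

### 1.2. Several tori

For links, Zemke iterates (1.1) and resolves a product of $\ell$ longitudes by an $\ell$-dimensional hypercube. Let $\mathcal F_\ell$ be the Fukaya category of products of curves in a product of $\ell$ pointed tori, over $\mathbb F[[U_1,\dots,U_\ell]]$. Write $D^\pi\mathcal F_\ell$ for the idempotent completion of its derived category. Every type-$D$ module $P$ over the link surgery algebra $\mathfrak L_\ell=\mathfrak K^{\otimes\ell}$ determines a hypercube $\mathscr B(P)$ of meridians with local systems. Let $\mathrm{Cart}_\ell$ be the homotopy category of modules which are cartesian in each of the $\ell$ directions.

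**Theorem 1.2.** *Let $\ell\ge1$. Every twisted complex $\gamma$ in $\mathcal F_\ell$ satisfies $\gamma\simeq\mathscr B(P)$ for a cartesian module $P$, unique up to homotopy equivalence. The assignment $\gamma\mapsto P$ extends to an equivalence of categories*
$$D^\pi\mathcal F_\ell\simeq \mathrm{Cart}_\ell .$$

### 1.3. Surgery modules

The recipe which extracts a type-$D$ module from a Heegaard diagram also applies to a twisted complex $\gamma$ in $\mathcal F_\ell$. We write $\mathcal X(\gamma)$ for the result.

**Theorem 1.3.** *The functor $\mathcal X$ induces homotopy equivalences*
$$CF(\alpha,\gamma)\simeq\operatorname{Mor}(\mathcal X(\gamma),\mathcal X(\alpha))$$
*and an equivalence $(D^\pi\mathcal F_\ell)^{\mathrm{op}}\simeq\mathrm{Cart}_\ell$. In particular, a finitely generated type-$D$ module comes from an object of $D^\pi \mathcal F_\ell$ if and only if it is cartesian.*

Now let $M$ be a compact, connected, oriented 3-manifold whose boundary consists of $\ell$ tori, each with a marked disk. The category $\mathcal F(\partial M)$ of products of curves in these tori needs no choice of meridians or longitudes. A parametrization $\rho$ of $\partial M$ determines both Zemke's module $\mathcal X(M,\rho)$ and a functor $\mathcal X^\rho$ on $D^\pi\mathcal F(\partial M)$.

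**Theorem 1.4.** *There is an object $\Gamma_M$ of $D^\pi\mathcal F(\partial M)$, unique up to isomorphism, such that*
$$\mathcal X(M,\rho)\simeq\mathcal X^\rho(\Gamma_M)\quad\text{for every parametrization }\rho .$$
*For all slopes $\gamma^1,\dots,\gamma^\ell$, the Dehn filling satisfies*
$$\mathbf{HF}^-(M(\gamma^1,\dots,\gamma^\ell))\cong\operatorname{Hom}(\Gamma_M,\gamma^1\times\cdots\times\gamma^\ell).$$

There is no hypothesis on $\ell$ or on the homology of $M$.

### 1.4. Comparison with existing results

Surgery formulas for rational slopes are known at the level of chain complexes [OS11], [Zem21], [SZ26]. Nahm [Nah26] uses local systems of Zemke's kind to construct exact triangles for rational slopes. Those triangles generalize the ones of Ozsváth and Szabó rather than (1.1).

The closest work in Heegaard Floer theory is due to Hanselman [Han23], building on [HRW24]. He represents the knot Floer complex and flip maps of a null-homologous knot by a decorated immersed curve. He conjectures that this curve depends only on the complement [Han23, Conjecture 1.6]. Theorems 1.3 and 1.4 give statements of this kind for any number of boundary components, with summands of twisted complexes in place of immersed curves. Lekili and Perutz [LP11] earlier attached modules over the Fukaya category of the torus to 3-manifolds.

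Lekili and Perutz [LP12] also identify the graded, split-closed derived Fukaya category of the pointed torus with perfect complexes on the Tate curve. This guided our work. A cartesian module should be viewed as a descent datum on that curve, so their theorem predicts an abstract equivalence for $\ell=1$. Related descent statements for punctured surfaces appear in [Lee16] and [PS19]. Our proofs do not use mirror symmetry. They realize the equivalence by the surgery triangle itself, and they apply to ungraded modules, as Theorem 1.4 requires. Section 3 adapts Serre's vanishing theorem and the standard argument for generation by line bundles; compare [Chr98] and [Orl09].

### 1.5. Additional remarks

We use (1.1) and its iterate as input, and do not reprove them. For the longitude, Zemke also constructs an explicit inverse and homotopies. We do not do so for general objects; see Section 4.4. We do not treat gradings or signs.

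## 2. Preliminaries

### 2.1. Complexes

Fix $\ell\geq 1$. Put $\Bbbk=\mathbb F[[U_1,\dots,U_\ell]]$ and $\mathfrak u=(U_1,\dots,U_\ell)$. A bar denotes reduction modulo $\mathfrak u$. A *complex* is a module with an endomorphism of square zero. Our Floer complexes and morphism complexes are *topologically free*, that is, of the form $V[[U_1,\dots,U_\ell]]$ for a vector space $V$.

**Lemma 2.1.** *A chain map between topologically free complexes, or between free complexes over $\Bbbk/\mathfrak u^N$, is a homotopy equivalence if and only if its reduction is a quasi-isomorphism.*

*Proof.* Suppose that the reduced cone is acyclic, and lift a contraction of it to a map $h$. Then $dh+hd$ is a null-homotopic chain map congruent to the identity, and hence invertible. So the cone is contractible. The converse is clear. ∎

**Lemma 2.2.** *Let $R$ be a noetherian ring of finite global dimension, and let $C$ be a complex of projective $R$-modules.*

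1. *If $H(C)$ is projective, then $C\simeq H(C)$. In particular, a quasi-isomorphism between projective complexes is a homotopy equivalence.*
2. *If $H(C)$ is finitely generated, then $C$ is homotopy equivalent to a finitely generated projective complex.*

*Proof.* Suppose first that $C$ is acyclic, with cycles $Z$. The sequence $0\to Z\to C\to Z\to0$ exhibits $Z$ as an arbitrarily high syzygy. So $Z$ is projective, the sequence splits, and $C$ is contractible. If $H(C)$ is projective, a section $H(C)\to Z$ is a quasi-isomorphism to $C$. This proves (1).

For (2), choose a chain map $R^k\to C$ which is onto on homology. The homology of its cone is a syzygy of $H(C)$, and we conclude by induction on projective dimension. ∎

### 2.2. Type-$D$ modules

Let $I$ be the category with objects $0,1$ and two non-identity morphisms $\sigma,\tau\colon0\to1$. The objects of $I^\ell$ are the vertices $\varepsilon\in\{0,1\}^\ell$. Its morphisms are words $o$ in the letters $\mathrm{id}_0,\mathrm{id}_1,\sigma,\tau$. The *length* of $o$ is the number of letters $\sigma,\tau$. An *edge* is a morphism of length one.

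Let $R_\varepsilon$ be the $\mathfrak u$-adically completed tensor product over $\mathbb F$ of the rings $R_{\varepsilon_i}$. It is regular and noetherian, of global dimension $2\ell$. Each $o\colon\varepsilon\to\varepsilon'$ gives a homomorphism $\phi^o\colon R_\varepsilon\to R_{\varepsilon'}$. It inverts some of the $\mathscr V_i$ and $\mathscr U_i$ and then completes, so it is flat.

Let $P=(P_\varepsilon)$ and $Q=(Q_\varepsilon)$ be families of finitely generated projective $R_\varepsilon$-modules. An element of $\operatorname{Mor}(P,Q)$ is a collection of $\phi^o$-semilinear maps $f_o\colon P_\varepsilon\to Q_{\varepsilon'}$, one for each $o\colon\varepsilon\to\varepsilon'$. These compose by
$$(gf)_o=\sum_{o''o'=o}g_{o''}f_{o'}.$$
A *type-$D$ module* is a family $P$ with an element $d\in\operatorname{Mor}(P,P)$ such that $d^2=0$. Morphism spaces carry the differential $f\mapsto df+fd$. When the $P_\varepsilon$ are free, these are the finitely generated modules over $\mathfrak L_\ell$ of [Zem23].

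Each $P_\varepsilon$ is a complex, and $P$ is an iterated cone of modules concentrated at single vertices. We call $P$ *cartesian* if, for every edge $o$, the map $R_{\varepsilon'}\otimes_{\phi^o}P_\varepsilon\to P_{\varepsilon'}$ induced by $d_o$ is a homotopy equivalence. Cones and homotopy retracts of cartesian modules are cartesian.

A closed morphism which is a quasi-isomorphism at every vertex is a homotopy equivalence. Indeed, its cone $C$ is contractible at every vertex by Lemma 2.2, so $\operatorname{Mor}(C,C)$ is acyclic by the length filtration. Between cartesian modules it suffices to check the vertex $\vec0$, by flatness.

### 2.3. The Fukaya category

Let $F=\mathbb T_1\sqcup\dots\sqcup\mathbb T_\ell$ be a union of tori. Each $\mathbb T_i$ has a small disk $D_i$ containing $w_i$ and $z_i$. A *curve* is a product of essential simple closed curves $\gamma^i\subset\mathbb T_i\setminus D_i$, with a local system of free rank one $\Bbbk$-modules. Such local systems are trivial modulo $\mathfrak u$.

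A tuple of attaching curves is *admissible* if it is in general position, and is weakly admissible for every choice of one basepoint from each pair $\{w_i,z_i\}$. We fix coherent generic almost complex structures. For admissible tuples, the counts of holomorphic polygons, weighted by holonomy and by $\prod U_i^{n_{w_i}}$, converge and satisfy the $A_\infty$ relations. We compose from left to right, so that $\mu_2$ maps $CF(\alpha,\gamma)\otimes CF(\gamma,\eta)$ to $CF(\alpha,\eta)$. Twisted complexes are finite and one-sided.

We use three standard facts.

**(F1)** Given finitely many admissible tuples, a further attaching curve can be wound so that it is admissible with each of them [OS04a, Section 5], [Zem23, Appendix B].

**(F2)** Suppose that two attaching curves, with matching local systems, are related by isotopies and handleslides missing the basepoints in use. Then their Floer complex has a top degree cycle $e$. Multiplication by $e$, on either side, is a homotopy equivalence in every admissible diagram, also with twisted coefficients [OS04a], [OS04b, Section 8], [Zem23, Section 9.3].

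**(F3)** Suppose that three curves with trivial local systems have, in one torus, slopes with pairwise intersection number one, and are isotopic in the other tori. Then each is equivalent to a cone on the other two [OS04b, Section 9], [OS05, Section 4]. See also [Zem23, Section 1.1 and Lemma 6.4].

By (F1) and (F2), $\mathcal F_\ell$ is a unital $A_\infty$-pre-category [KS01]. We recall the consequences that we need.

Every twisted complex $\gamma$ has a *copy* $\gamma'$, carried by isotopic curves which are wound as much as we like. It comes with a triangular cycle $c\in CF(\gamma,\gamma')$ whose diagonal entries are the cycles $e$. To construct it, write $\gamma=\operatorname{Cone}(x\colon\gamma_{<n}\to\gamma_n)$ and take a copy $c_{<n}$ of $\gamma_{<n}$. Since $\mu_2(c_{<n},-)$ is a homotopy equivalence, we can solve
$$\mu_2(c_{<n},x')+\mu_2(x,e)=\mu_1(h)$$
for a cycle $x'$ and a chain $h$. Put $\gamma'=\operatorname{Cone}(x')$ and $c=c_{<n}+h+e$.

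A cycle $x$ is an *equivalence* if $\mu_2(x,-)$ is a homotopy equivalence against every admissible curve. In that case there is a cycle $y$ with $\mu_2(x,y)$ homologous to the cycle of a copy. The same then applies to $y$. Hence equivalences act invertibly wherever the cycles $e$ do.

Inverting the equivalences gives the derived category $D\mathcal F_\ell$, whose morphisms between admissible pairs are the Floer homology groups. Objects of $D^\pi\mathcal F_\ell$ are pairs $(\gamma,p)$, where $p$ is an idempotent endomorphism of $\gamma$. We replace objects by copies whenever admissibility requires it.

**Lemma 2.3.** *Every twisted complex is obtained, by finitely many cones and equivalences, from curves whose factors all have integer slope. Every curve with trivial local system is so obtained from the $2^\ell$ curves with slopes in $\{0,1\}$ and trivial local system.*

*Proof.* Any slope is reached from $0$ and $1$ by repeatedly completing an edge of the Farey graph to a triangle. Applying (F3) in one torus at a time proves the second claim. A local system on a curve extends to $\prod \mathbb T_i$, and tensoring all curves with the extension preserves the polygon counts. This proves the first claim for curves, and hence for twisted complexes. ∎

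### 2.4. Stabilization

Let $\Sigma$ be a connected surface obtained from $F$ by attaching 1-handles. For an attaching curve $\gamma$ on $F$, form $S\gamma$ by adding small translates of the belt circles. For a Floer chain $x$, put $Sx=x\times\Theta^+$. For sufficiently stretched almost complex structures,
$$\mu_k(Sx_1,\dots,Sx_k)=S\mu_k(x_1,\dots,x_k).\tag{2.1}$$
This is [Zem23, Proposition 6.3], which rests on [HHSZ22, Proposition 5.5]. We use (2.1) only for finitely many admissible tuples, and only modulo a fixed power $\mathfrak u^N$. Thus only finitely many classes of polygons are involved.

Let $\boldsymbol\alpha\subset\Sigma$ be a set of attaching curves with one disk $D_i$ in each complementary component. Modulo $\mathfrak u^N$, we put $CF(\boldsymbol\alpha,\gamma)=CF(\boldsymbol\alpha,S\gamma)$. By (2.1), we may treat $\boldsymbol\alpha$ and its isotopic copies as additional objects, allowed at the start of a tuple. Facts (F1) and (F2) still hold, since $Se$ is again a top cycle.

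A *test object* is a twisted complex in $\mathcal F_\ell$, or such an $\boldsymbol\alpha$. In the second case, statements about pairings with objects of $\mathcal F_\ell$ are meant modulo $\mathfrak u^N$, with the necks stretched sufficiently for the finitely many tuples used in the proof.

## 3. Cartesian modules

In this section we show that $\mathrm{Cart}_\ell$ is split-generated by modules of rank one.

### 3.1. Modules of rank one

A *weight* is a tuple $a=(a_1,\dots,a_\ell)$ with $a_i=c_iT_i^{n_i}$, where $c_i\in\Bbbk^\times$ and $n_i\in\mathbb Z$. We write $a=T^{\mathbf n}$ when all $c_i=1$. Let $a^o$ be the product of the $a_i$ over those $i$ with $o_i=\tau$.

Define a cartesian module $\mathcal D[a]$ by placing $R_\varepsilon$ at each vertex, with $d_o=a^o\phi^o$ for edges and $d_o=0$ otherwise. Write $\mathcal D$ for the module of weight $(1,\dots,1)$. Define a dg functor $\mathbb X_a$ from type-$D$ modules to complexes by
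$$\mathbb X_a(Q)=\Big(\bigoplus_\varepsilon Q_\varepsilon,\ \sum_o a^od_o\Big),\qquad \mathbb X_a(f)=\sum_o a^of_o .$$
The element $1\in R_{\vec0}$ is a cycle of $\mathbb X_a(\mathcal D[a^{-1}])$. Let $\sigma^\varepsilon\colon\vec0\to\varepsilon$ be the word with no letter $\tau$.

**Lemma 3.1.**

1. *Let $Q$ be concentrated at the vertex $\varepsilon$. The morphisms whose only component is $f_{\sigma^\varepsilon}$ form a subcomplex $Q_\varepsilon\subset\operatorname{Mor}(\mathcal D[a],Q)$, and its inclusion is a homotopy equivalence.*
2. *For every $Q$, the map $\mathrm{ev}\colon\operatorname{Mor}(\mathcal D[a^{-1}],Q)\to\mathbb X_a(Q)$, $f\mapsto\mathbb X_a(f)(1)$, is a homotopy equivalence.*

*Proof.* In (1), the morphism complex is the tensor product of $Q_\varepsilon$ with one three-generator complex $\mathrm{id}_1\mapsto\sigma+a_i\tau$ for each $i$ with $\varepsilon_i=1$. As $a_i$ is a unit, each factor retracts onto the span of $\sigma$.

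For (2), filtering $Q$ reduces us to a module at one vertex. There $\mathrm{ev}$ is left inverse to the inclusion in (1). ∎

### 3.2. A vanishing lemma

A *cartesian diagram* $G$ consists of finitely generated $R_\varepsilon$-modules $G_\varepsilon$ and commuting semilinear edge maps which induce isomorphisms $R_{\varepsilon'}\otimes G_\varepsilon\cong G_{\varepsilon'}$. By flatness, the groups $H(P_\varepsilon)$ of a cartesian module form a cartesian diagram. The complex $\mathbb X_a(G)$ is defined as above, and is graded by $|\varepsilon|$.

**Lemma 3.2.** *For every cartesian diagram $G$, there is a weight $a=T^{\mathbf n}$ such that:*

1. *$\mathbb X_a(G)$ is exact in positive degrees;*
2. *$H^0\mathbb X_a(G)\to H^0\mathbb X_a(\bar G)$ is onto;*
3. *$H^0\mathbb X_a(G)$ generates the $R_{\vec0}$-module $G_{\vec0}$.*

*If $\ell=1$, every sufficiently large exponent works.*

*Proof.* **Step 1: one variable.** Let $A$ be a commutative noetherian $\mathbb F$-algebra. Let $G_0$ be a finitely generated module over $A[\mathscr U,\mathscr V]/(\mathscr{UV})$, and put $\mathfrak m=(\mathscr U,\mathscr V)$. Suppose that $s\colon G_0\to G_1$ identifies an $A[T^{\pm1}]$-module $G_1$ with $G_0[\mathscr V^{-1}]$, where $T=\mathscr V$. Suppose that $t$ identifies $G_1$ with $G_0[\mathscr U^{-1}]$, where $T^{-1}=\mathscr U$. We claim that, for all large $n$, the map $\partial_n=s+T^nt$ is onto, and its kernel $Z$ generates $G_0$ and is finitely generated over $A$.

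Choose generators $y_j$ of $G_1$. For some $m$ there are $x_j^+\in\mathscr VG_0$ and $x_j^-\in\mathscr UG_0$ with
$$s(x_j^+)=T^my_j,\qquad t(x_j^-)=T^{-m}y_j .$$
Note that $t(x_j^+)=s(x_j^-)=0$. Hence, for $k\geq0$,
$$\partial_n(\mathscr V^kx_j^+)=T^{m+k}y_j,\qquad \partial_n(\mathscr U^kx_j^-)=T^{n-m-k}y_j.$$
If $n\ge2m$, these elements span $G_1$ over $A$. So $\partial_n(\mathfrak mG_0)=G_1$, and therefore $G_0=Z+\mathfrak mG_0$.

The elements $x_j^++\mathscr U^{n-2m}x_j^-$ lie in $Z$ and generate both localizations of $G_0$. Let $W$ be the quotient of $G_0$ by the submodule generated by $Z$. Then $W$ is killed by a power of $\mathfrak m$, and $W=\mathfrak mW$. So $W=0$.

The kernel of $s|_Z$ is $\ker s\cap\ker t$. This module is finitely generated and is killed by a power of $\mathfrak m$, so it is finite over $A$. The image of $s|_Z$ lies in $s(G_0)\cap T^nt(G_0)$. This intersection is the module of sections of the coherent sheaf on $\mathbb P^1_A$ glued from the $A[T]$-module $s(G_0)$ and the $A[T^{-1}]$-module $T^nt(G_0)$. It is finite over $A$ by [Har77, Theorem III.5.2]. This proves the claim.

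**Step 2: several variables.** We prove (1) and (3) for cartesian diagrams over the rings $A\otimes_{\mathbb F}\bar R_\varepsilon$, by induction on $\ell$. For each $\varepsilon'\in\{0,1\}^{\ell-1}$, apply Step 1 in the first direction, with coefficient ring $A\otimes\bar R_{\varepsilon'}$ and a common exponent $n_1$.

The remaining edge maps are localizations, and localization is exact. So the kernels form a cartesian diagram $Z$ in $\ell-1$ variables. By surjectivity, the cube complex of $Z$ is quasi-isomorphic to that of $G$, for any $n_2,\dots,n_\ell$. Since $Z_{\vec0}$ generates $G_{\vec0}$, the inductive hypothesis for $Z$ gives the result for $G$.

**Step 3: completion.** Apply Step 2, with $A$ a polynomial ring in $\ell$ variables, to $\bigoplus_k\mathfrak u^kG/\mathfrak u^{k+1}G$. This diagram is cartesian by flatness. We obtain one weight for which every $\mathbb X_a(\mathfrak u^kG/\mathfrak u^{k+1}G)$ is exact in positive degrees, and for which $H^0\mathbb X_a(\bar G)$ generates $\bar G_{\vec0}$. The modules $G_\varepsilon$ are $\mathfrak u$-adically complete, so successive approximation gives (1) and (2). Nakayama's lemma then gives (3). ∎

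### 3.3. Generation

**Proposition 3.3.** *The category $\mathrm{Cart}_\ell$ is idempotent complete. Every cartesian module is a homotopy summand of an iterated cone of modules $\mathcal D[T^{\mathbf n}]$.*

*Proof.* If we allow the $P_\varepsilon$ to be arbitrary projective modules, the homotopy category has countable sums, so idempotents split there [BN93, Proposition 3.2]. A summand of a cartesian module has finitely generated homology at each vertex. By Lemma 2.2(2) and homological perturbation along the finite length filtration, it is homotopy equivalent to a finitely generated module. This proves the first claim.

Let $P$ be cartesian, and apply Lemma 3.2 to $G=(H(P_\varepsilon))$. Filter $\mathbb X_a(P)$ by $|\varepsilon|$. The spectral sequence has first page $\mathbb X_a(G)$, and its second page is concentrated in degree zero. So every element of $H^0\mathbb X_a(G)$ is the leading term of a cycle.

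By Lemma 3.1(2), we obtain a closed morphism $g\colon\mathcal D[a^{-1}]^{\oplus k}\to P$ which is onto on homology at $\vec0$, and hence at every vertex. Put $P^{(1)}=\operatorname{Cone}(g)$. At each vertex, the map $P\to P^{(1)}$ is zero on homology, and $H(P^{(1)}_\varepsilon)$ is a syzygy of $H(P_\varepsilon)$. Repeating the construction gives
$$P\to P^{(1)}\to P^{(2)}\to\cdots .\tag{3.1}$$

For $j\ge2\ell$, the modules $H(P^{(j)}_\varepsilon)$ are projective. By Lemma 2.2(1), the map $P^{(j)}\to P^{(j+1)}$ is then null-homotopic at each vertex. It is therefore homotopic to a morphism whose components all have positive length. A product of $\ell+1$ such morphisms vanishes. So $P\to P^{(3\ell+1)}$ is null-homotopic, and its cone is $P\oplus P^{(3\ell+1)}$.

On the other hand, this cone is an iterated cone of the cones of the maps in (3.1). Each of those is homotopy equivalent to a sum of modules $\mathcal D[T^{\mathbf n}]$. ∎

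**Corollary 3.4.** *If $C$ is cartesian and $\operatorname{Mor}(\mathcal D[T^{\mathbf n}],C)$ is acyclic for all $\mathbf n$, then $C$ is contractible.*

*Proof.* By Proposition 3.3, $\operatorname{Mor}(C,C)$ is acyclic. ∎

### 3.4. The case of one torus

For $\ell=1$, summands are unnecessary once all weights are allowed.

**Proposition 3.5.** *Let $\ell=1$. Finitely generated projective modules over $R_0$ and $R_1$ are free. Every cartesian module is homotopy equivalent to an iterated cone of modules $\mathcal D[a]$.*

*Proof.* Freeness can be checked modulo $U$. The ring $\bar R_1$ is a principal ideal domain. A projective $\bar R_0$-module $N$ is the fiber product of the free modules $N/\mathscr UN$ and $N/\mathscr VN$ over $N/\mathfrak mN$. Their bases can be matched in $N/\mathfrak mN$ by a constant matrix, so $N$ is free.

For the second claim, we may replace $P$ by the module $P^{(2)}$ of (3.1). By Lemma 2.2(1), we may then assume that $P_0$ and $P_1$ are free of rank $r$, with zero differential. We induct on $r$.

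Let $r\ge2$. Put $A_+=s(\bar P_0)$ and $A_-=t(\bar P_0)$. These are lattices in $\bar P_1$, over $\mathbb F[T]$ and $\mathbb F[T^{-1}]$ respectively. By the Birkhoff–Grothendieck theorem, there are a basis $y_j$ of $A_+$ and integers $k_j$ such that the $T^{k_j}y_j$ form a basis of $A_-$.

Recall that $\bar P_0$ is the fiber product of $A_+$ and $A_-$. So an element of the kernel of $s+T^nt$ on $\bar P_0$ is a sum $\sum p_j(T)y_j$, with polynomials of degree $\deg p_j\le n+k_j$, subject to one condition. A fixed invertible matrix must carry the vector of constant coefficients to the vector of coefficients of $T^{n+k_j}$. Suppose that this matrix carries $(1,0,\dots,0)$ to $(b_1,\dots,b_r)$. For large $n$, take
$$p_1=1+b_1T^{n+k_1},\qquad p_j=\begin{cases}T^{n+k_j}&\text{if }b_j=1,\\ T&\text{if }b_j=0,\end{cases}\qquad (j\ge2).$$
This element is nonzero modulo $\mathfrak m$. It is nonzero modulo every other maximal ideal, because $p_2$ is a unit of $\mathbb F[T^{\pm1}]$.

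By Lemma 3.2(2), it lifts to a unimodular element of $P_0$ killed by $s+T^nt$. This gives a closed morphism $\mathcal D[T^{-n}]\to P$ which is split injective at both vertices. Its cone has free homology of rank $r-1$, and the inductive hypothesis applies.

Let $r=1$. Then $P\cong(R_0,R_1,\phi^\sigma,g\phi^\tau)$ for a unit $g$, and $g\equiv T^n$ modulo $U$ for some $n$. A change of basis by $u\in R_0^\times$ multiplies $g$ by $\phi^\tau(u)/\phi^\sigma(u)$. Suppose that $g=cT^n(1+U^kh)$, with $k\ge1$ and $c\in\Bbbk^\times$. Write
$$\bar h=h_0+h_+(T)+h_-(T^{-1}),$$
where $h_\pm$ are polynomials without constant term. Take $u=1+U^k(h_+(\mathscr V)+h_-(\mathscr U))$, and replace $c$ by $c(1+h_0U^k)$. This raises $k$ by one. The changes converge, and in the limit $P\cong\mathcal D[cT^n]$. ∎

## 4. A local surgery formula for every object

### 4.1. The hypercubes $\mathscr B(P)$

Place the curves $\beta_\lambda,\beta_0,\beta_1$ and a shadow $K_i$ in each torus $\mathbb T_i$. As in [Zem23, Section 3.5], let $\beta_\varepsilon$ be a product of small translates of the curves $\beta_{\varepsilon_i}$. The collection is admissible, and any two translates of one curve meet twice.

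An $R_\varepsilon$-module $N$ determines an object $\beta_\varepsilon^N$. Its monodromy is $\mathscr V_i^{\pm1}$ (if $\varepsilon_i=0$) or $T_i^{\pm1}$ (if $\varepsilon_i=1$) at each crossing of $K_i$.

We only use morphisms between these objects whose module maps are semilinear. The monodromies along the translates of $\beta_0$ can then be collected. Together with $U_i^{n_{w_i}}$, they give $\mathscr U_i^{n_{w_i}}\mathscr V_i^{n_{z_i}}$. So no negative powers occur. Moreover, each polygon is weighted by a multiple of $\prod U_i^{\min(n_{w_i},n_{z_i})}$, so all counts converge on admissible diagrams. Compare [Zem23, Sections A.2 and B.3].

For $o\colon\varepsilon\to\varepsilon'$ of positive length, let $\theta_o\in\beta_\varepsilon\cap\beta_{\varepsilon'}$ be the following point. Its $i$th coordinate is $\theta_\sigma^+$ or $\theta_\tau^+$ if $o_i$ is $\sigma$ or $\tau$. Otherwise it is the top intersection point of the two translates. The next lemma is a small extension of [Zem23, Lemma 3.7], with the same proof.

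**Lemma 4.1.** *Consider morphisms $\langle\theta_o,f\rangle$ with $f$ semilinear over $\phi^o$. On such morphisms, $\mu_k=0$ for $k\neq2$, and*
$$\mu_2(\langle\theta_o,f\rangle,\langle\theta_{o'},f'\rangle)=\langle\theta_{o'o},f'f\rangle .$$

*Proof.* In a composable sequence, each coordinate changes at most once. Put $p_i=z_i$ if it changes by $\tau$, and $p_i=w_i$ otherwise. With respect to the basepoints $p_i$, all the curves are isotopic and all the inputs are top generators.

By semilinearity, we can move the monodromies past the module maps. The boundary of a domain meets $K_i$ algebraically zero times, so the remaining weight is $\prod U_i^{n_{p_i}}$. Thus we are computing ordinary products of top cycles. For $k\ge3$, the output lies $k-2$ degrees above the top degree, and so vanishes. For $k=2$, it is nonzero by (F2), and $\theta_{o'o}$ is the only nonzero chain of its degree and $\mathrm{Spin}^c$ class. ∎

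When $o$ is an identity, we read $\theta_o$ as a formal strict unit. This is consistent with the $A_\infty$ relations, because $R_\varepsilon$-linear maps commute with the monodromy. For a type-$D$ module $P$, define
$$\mathscr B(P)=\Big(\bigoplus_\varepsilon\beta_\varepsilon^{P_\varepsilon},\ \sum_o\langle\theta_o,d_o\rangle\Big).$$
By Lemma 4.1 this is a twisted complex, and $f\mapsto\sum_o\langle\theta_o,f_o\rangle$ is a strict $A_\infty$-functor which preserves cones. We can therefore multiply elements of $CF(\gamma,\mathscr B(P))$ on the left by Floer chains, and on the right by morphisms of type-$D$ modules.

For $\ell=1$, $\mathscr B(P)$ is the cone in Theorem 1.1. For every $\ell$, $\mathscr B(\mathcal D)$ is Zemke's hypercube.

**Lemma 4.2.** *For every test object $\alpha$ and every $o\colon\varepsilon\to\varepsilon'$, multiplication by $\langle\theta_o,\phi^o\rangle$ induces a homotopy equivalence*
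$$R_{\varepsilon'}\otimes_{\phi^o}CF(\alpha,\beta_\varepsilon^{R_\varepsilon})\to CF(\alpha,\beta_{\varepsilon'}^{R_{\varepsilon'}}).$$

*Proof.* The maps $\phi^\sigma$ and $\phi^\tau$ send $\mathscr U^{n_w}\mathscr V^{n_z}$ to $U^{n_w}T^{n_z-n_w}$ and $U^{n_z}T^{n_z-n_w}$. So the source is the Floer complex of $\beta_\varepsilon$ with $z_i$ forgotten when $o_i=\sigma$, with $w_i$ forgotten when $o_i=\tau$, and with the same twisted coefficients as the target. The curves $\beta_\varepsilon$ and $\beta_{\varepsilon'}$ are isotopic in the complement of the remaining basepoints, and $\theta_o$ is their top cycle. Apply (F2). ∎

Lemmas 4.1 and 4.2 do not use (2.1). On $\Sigma$ they hold without reduction modulo $\mathfrak u^N$.

### 4.2. Integer slopes

We now write $\beta_\lambda$ for the product of the $\ell$ longitudes. We use Zemke's theorem in the following form.

**Theorem 4.3** ([Zem23, Proposition 5.1, Theorems 6.1 and B.1]). *There is a cycle $\Phi\in CF(\beta_\lambda,\mathscr B(\mathcal D))$ whose component at $\vec0$ generates the rank one module $CF(\beta_\lambda,\beta_{\vec0}^{R_{\vec0}})$, such that*
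$$\mu_2(-,\Phi)\colon CF(\alpha,\beta_\lambda)\to CF(\alpha,\mathscr B(\mathcal D))$$
*is a homotopy equivalence for every sufficiently wound test object $\alpha$.*

By (F2), the conclusion holds for every admissible $\alpha$. Twisted complexes are covered by filtration, and local systems by Lemma 2.1. The choice of almost complex structures does not matter, since continuation maps fix $\mathscr B(\mathcal D)$ for the degree reasons in Lemma 4.1.

**Proposition 4.4.** *Let $L$ be a curve whose factors have integer slope. After an isotopy, $L$ meets $\beta_{\vec0}$ once, and Theorem 4.3 holds with $(L,\mathcal D[a])$ in place of $(\beta_\lambda,\mathcal D)$, for some weight $a$. Every weight occurs, and the weights $T^{\mathbf n}$ occur for trivial local systems.*

*Proof.* Consider a rank one local system on $\mathbb T_i$ with holonomy $1$ along the meridian and $a_i$ along the longitude. It can be trivialized over each translate of $\beta_0$ and $\beta_1$. Choose the trivializations to agree at the points $\theta_\sigma^+$, and at the intersections of translates of the same curve.

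A loop which runs from $\theta_\sigma^+$ to $\theta_\tau^+$ along $\beta_1$, and returns along $\beta_0$, meets the meridian algebraically once [Zem23, Section 7.2]. So the trivializations differ by $a_i^{\pm1}$ at $\theta_\tau^+$. Tensoring with this local system therefore multiplies the $\tau$-edges in direction $i$ by $a_i^{\pm1}$, and changes nothing else.

Suppose first that $L$ has trivial local system and slopes $n_i$. We may take $L=f(\beta_\lambda)$, where $f$ is a product of powers of meridional Dehn twists. We take these twists to be supported away from the disks $D_i$ and the translates of $\beta_0$. Applying $f$ to Theorem 4.3 gives a cycle $\Phi'$ from $L$ to the hypercube with curves $f\beta_\varepsilon$ and shadows $fK_i$.

Let $\mathscr B'$ be the hypercube with curves $\beta_\varepsilon$, shadows $fK_i$, and edges $\langle\theta_o,\phi^o\rangle$. The curves $f\beta_\varepsilon$ and $\beta_\varepsilon$ are isotopic in the complement of the basepoints. The filling construction of [Zem23, Sections 8.6 and 9.3] therefore gives a closed morphism $b$ from the first hypercube to $\mathscr B'$. Its components are $\Bbbk$-linear combinations of morphisms $\langle x,\phi^o\rangle$, and its diagonal components are the top cycles. Here we perturb the translates, and pass through a third, wound hypercube if admissibility requires it. By (F2), $\mu_2(-,b)$ is a homotopy equivalence at each vertex. So $\mu_2(\Phi',b)$ has the properties in Theorem 4.3, with target $\mathscr B'$.

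Replacing $K_i$ by $fK_i$ amounts to tensoring with the local system $T_i^{\#(\,\cdot\,\cap(fK_i-K_i))}$. The cycle $fK_i-K_i$ misses the translates of $\beta_0$, so powers of $T_i$ are only introduced along the translates of $\beta_1$. This cycle is homologous to $n_i$ meridians. By the first two paragraphs, $\mathscr B'\cong\mathscr B(\mathcal D[T^{\pm\mathbf n}])$, where the sign depends only on orientation conventions.

Finally, every local system on $L$ extends to one with trivial meridional holonomies and longitudinal holonomies $c_i\in\Bbbk^\times$. Tensoring all objects with the extension multiplies $a_i$ by $c_i^{\pm1}$. ∎

### 4.3. Proof of Theorems 1.1 and 1.2

A *resolution* is a triple $(\gamma,P,\Phi)$ consisting of a twisted complex $\gamma$, a cartesian module $P$, and a cycle $\Phi\in CF(\gamma,\mathscr B(P))$. We require the following maps to be homotopy equivalences:

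**(R1)** $\mu_2(-,\Phi)\colon CF(\alpha,\gamma)\to CF(\alpha,\mathscr B(P))$, for every twisted complex $\alpha$;

**(R2)** $\mu_2(\Phi,-)\colon\operatorname{Mor}(P,Q)\to CF(\gamma,\mathscr B(Q))$, for every type-$D$ module $Q$.

By the $A_\infty$ relations, the existence of $\Phi$ is unaffected by equivalences of $\gamma$ and homotopy equivalences of $P$.

**Lemma 4.5.** *The triples $(L,\mathcal D[a],\Phi)$ of Proposition 4.4 are resolutions.*

*Proof.* Only (R2) needs proof. By filtration, we may assume that $Q$ is concentrated at a vertex $\varepsilon$. Restrict $\mu_2(\Phi,-)$ to the subcomplex $Q_\varepsilon$ of Lemma 3.1(1). Only the component $\Phi_{\vec0}$ contributes, and the map is
$$y\mapsto\mu_2\big(\Phi_{\vec0},\langle\theta_{\sigma^\varepsilon},\phi^{\sigma^\varepsilon}\rangle\big)\otimes y .$$
Since $\Phi_{\vec0}$ is a free generator, this is a homotopy equivalence by Lemma 4.2. ∎

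Given two resolutions, we have homotopy equivalences
$$CF(\gamma,\gamma')\xrightarrow{\ \mu_2(-,\Phi')\ }CF(\gamma,\mathscr B(P'))\xleftarrow{\ \mu_2(\Phi,-)\ }\operatorname{Mor}(P,P').\tag{4.1}$$
Since $\mu_2$ is associative on homology, the resulting isomorphisms respect composition.

**Lemma 4.6.** *If cycles $x\in CF(\gamma,\gamma')$ and $f\in\operatorname{Mor}(P,P')$ correspond on homology under (4.1), then $\operatorname{Cone}(x)$ and $\operatorname{Cone}(f)$ belong to a resolution.*

*Proof.* Choose $h$ with $\mu_2(x,\Phi')+\mu_2(\Phi,f)=\mu_1(h)$. Then $\Phi+h+\Phi'$ is a cycle from $\operatorname{Cone}(x)$ to $\mathscr B(\operatorname{Cone}(f))$. Its maps (R1) and (R2) respect the two-step filtrations. On the associated graded complexes, they are the maps for $\Phi$ and $\Phi'$. ∎

*Proof of Theorems 1.1 and 1.2.* By Lemmas 2.3, 4.5 and 4.6, every twisted complex belongs to a resolution. By (4.1), the assignment $\gamma\mapsto P$ is a fully faithful functor $D\mathcal F_\ell\to\mathrm{Cart}_\ell$. Its essential image contains every $\mathcal D[a]$, and is closed under cones by Lemma 4.6. By Proposition 3.3, it extends to an equivalence on $D^\pi\mathcal F_\ell$. For $\ell=1$, it is already essentially surjective, by Proposition 3.5.

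It remains to prove uniqueness. Let $(\gamma,P,\Phi)$ be a resolution. Let $P'$ be cartesian, and let $\Phi'\in CF(\gamma,\mathscr B(P'))$ be a cycle which satisfies (R1). By (R2), $\Phi'$ is homologous to $\mu_2(\Phi,f)$ for some closed $f\colon P\to P'$. Both cycles satisfy (R1), so $CF(\alpha,\mathscr B(\operatorname{Cone}f))$ is acyclic for every $\alpha$. Taking $\alpha=L$ and using Lemma 4.5, we see that $\operatorname{Mor}(\mathcal D[a],\operatorname{Cone}f)$ is acyclic for every weight. By Corollary 3.4, $f$ is a homotopy equivalence. ∎

**Remark 4.7.** Take $Q$ in (R2) to be $R_{\vec0}$, placed at the vertex $\vec0$. We find that $P_{\vec0}$ is homotopy equivalent to the dual of $CF(\gamma,\beta_{\vec0}^{R_{\vec0}})$. For example, a curve of slope $p/q$ with $q>0$ is a cone from $q$ copies of $\beta_0^{R_0}$ to $q$ copies of $\beta_1^{R_1}$.

**Remark 4.8.** Zemke also proves Theorem 4.3 for the *chiral* completions, in which the local systems are $\mathbb F[[\mathscr U,\mathscr V]]$ and $\mathbb F[[U,T,T^{-1}]]$. The verifications of (R1) in Proposition 4.4 and Lemma 4.6 are unchanged if we tensor each $P_\varepsilon$ with the corresponding chiral module. Thus $\gamma\simeq\mathscr B(P)$ holds for both completions.

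### 4.4. Non-filtered morphisms

Our hypercubes only involve morphisms which do not decrease $\varepsilon$. A conjecture in [Zem23, Section 8.5] predicts that the endomorphism algebra of $\beta_0^{R_0}\oplus\beta_1^{R_1}$ remains equivalent to $\mathfrak K$ when morphisms in the other direction are allowed. In the $U$-adic topology, no such equivalence can respect the idempotents, because $CF(\beta_1^{R_1},\beta_0^{R_0})$ is not acyclic.

Indeed, by the proof of [Zem23, Lemma 5.7],
$$\mu_1\langle\theta_\sigma^+,f\rangle=\langle\theta_\sigma^-,f+\mathscr VfT^{-1}\rangle .$$
Let $g\colon R_1\to R_0$ be the $\mathbb F[[U]]$-linear map with $g(T^j)=1$ for all $j$. If $g=f+\mathscr VfT^{-1}$, then
$$f(1)=1+\mathscr V+\dots+\mathscr V^{k-1}+\mathscr V^kf(T^{-k})\quad\text{for every }k\geq 1.$$
This is impossible in $R_0/\mathscr U=\mathbb F[\mathscr V]$. So the cycle $\langle\theta_\sigma^-,g\rangle$ is not a boundary. This does not affect (1.1), whose proof uses explicit homotopies.

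## 5. Surgery modules

### 5.1. The functor $\mathcal X$

For a test object $\alpha$, put $\mathcal X(\alpha)_\varepsilon=CF(\alpha,\beta_\varepsilon^{R_\varepsilon})$. Let $d_o$ be the part of the differential of $CF(\alpha,\mathscr B(\mathcal D))$ in which the inserted edges compose to $o$. For $\boldsymbol\alpha\subset\Sigma$, this is the link surgery module of [Zem23], and it is defined without reduction modulo $\mathfrak u^N$. By Lemma 4.2, $\mathcal X(\alpha)$ is cartesian.

For $x_j\in CF(\gamma_{j-1},\gamma_j)$, decomposing $\mu_{k+1}(x_1,\dots,x_k,-)$ in the same way gives
$$\mathcal X_k(x_1,\dots,x_k)\in\operatorname{Mor}(\mathcal X(\gamma_k),\mathcal X(\gamma_0)).$$
By Lemma 4.1, the $A_\infty$ relations hold for each $o$ separately. So $\mathcal X$ is a contravariant $A_\infty$-functor. It preserves cones, and by (F2) it sends equivalences to homotopy equivalences.

The edges of $\mathscr B(\mathcal D[a])$ differ from those of $\mathscr B(\mathcal D)$ only by the factors $a^o$. Hence
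$$CF(\alpha,\mathscr B(\mathcal D[a]))=\mathbb X_a(\mathcal X(\alpha)),\qquad \mu_2(x,-)=\mathbb X_a(\mathcal X_1(x)).\tag{5.1}$$

### 5.2. Proof of Theorem 1.3

**Proposition 5.1.** *If $L$ has weight $a$ in Proposition 4.4, then $\mathcal X(L)\simeq\mathcal D[a^{-1}]$. For every test object $\alpha$ and every twisted complex $\gamma$, the map*
$$\mathcal X_1\colon CF(\alpha,\gamma)\to\operatorname{Mor}(\mathcal X(\gamma),\mathcal X(\alpha))$$
*is a homotopy equivalence.*

*Proof.* By (5.1), the cycle $\Phi$ for $L$ lies in $\mathbb X_a(\mathcal X(L))$. By Lemma 3.1(2), it is homologous to $\mathrm{ev}(g)$ for a closed morphism $g\colon\mathcal D[a^{-1}]\to\mathcal X(L)$. At the vertex $\vec0$, the map $g$ sends $1$ to the generator $\Phi_{\vec0}$. Both modules are cartesian, so $g$ is a homotopy equivalence.

Consider the map
$$\operatorname{Mor}(\mathcal X(L),\mathcal X(\alpha))\to\mathbb X_a(\mathcal X(\alpha)),\qquad f\mapsto\mathbb X_a(f)(\Phi).$$
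It is homotopic to $f\mapsto\mathrm{ev}(fg)$, so it is a homotopy equivalence. By (5.1), its composite with $\mathcal X_1$ is $\mu_2(-,\Phi)$. This is a homotopy equivalence by Proposition 4.4. So the second claim holds for $\gamma=L$.

The second claim passes to cones in $\gamma$, by filtration. If $y\colon\gamma\to\gamma'$ is an equivalence, then $\mathcal X_1$ intertwines $\mu_2(-,y)$ with composition with $\mathcal X_1(y)$, up to the homotopy $\mathcal X_2(-,y)$. Both of these maps are homotopy equivalences, so the claim is invariant under equivalences of $\gamma$. In the same way it is invariant under winding $\alpha$. We may therefore assume that $\alpha$ is admissible with all the intermediate tuples in Lemma 2.3, and that lemma completes the proof. ∎

Thus $\mathcal X$ is fully faithful on $D\mathcal F_\ell$. Its essential image is closed under cones and contains every $\mathcal D[a]$. Theorem 1.3 now follows from Proposition 3.3. ∎

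## 6. Invariance

In this section we prove Theorem 1.4. We first record a lemma which lets us work modulo a single power of $\mathfrak u$.

**Lemma 6.1.** *Let $P$ and $Q$ be cartesian. There is an $N$, depending only on their homotopy types, such that every class in $H(\overline{\operatorname{Mor}}(P,Q))$ which lifts to $H(\operatorname{Mor}(P,Q)/\mathfrak u^N)$ also lifts to $H(\operatorname{Mor}(P,Q))$.*

*Proof.* By Theorem 1.3, $\operatorname{Mor}(P,Q)$ is a homotopy retract of a finitely generated free complex $W$ over $\Bbbk$. It suffices to treat $W$. By the Artin–Rees lemma, $dW\cap\mathfrak u^NW\subset\mathfrak u\,dW$ for some $N$. So if $dx\in\mathfrak u^NW$, then $dx=dy$ with $y\in\mathfrak uW$, and $x+y$ is the required cycle. ∎

*Proof of Theorem 1.4.* Choose a meridianal Heegaard diagram for $M$ as in [Zem23, Section 9.3], and forget its meridians and shadows. What remains is a surface $\Sigma$, obtained from $F=\partial M$ by attaching 1-handles, and a set of attaching curves $\boldsymbol\alpha$ as in Section 2.4. These data do not involve a parametrization.

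A parametrization $\rho$ identifies $\partial M$ with the model tori, respecting orientations and marked disks. It therefore draws the curves $\beta_\varepsilon$ and $K_i$ on $F$. By [Zem23, Theorem 9.1], we have $\mathcal X^\rho(\boldsymbol\alpha)\simeq\mathcal X(M,\rho)$, independently of the winding of $\boldsymbol\alpha$ and of the almost complex structures.

Fix $\rho$, and write $\mathcal X=\mathcal X^\rho$. The module $\mathcal X(M,\rho)$ is cartesian by Lemma 4.2. By Theorem 1.3, there is an object $\Gamma_M=(\Gamma,p)$, unique up to isomorphism, with $\mathcal X(\Gamma_M)\simeq\mathcal X(M,\rho)$. Let $\pi\colon\mathcal X(\Gamma)\to\mathcal X(M,\rho)$ be the projection onto the image of $\mathcal X(p)$.

Let $\rho'$ be another parametrization, with functor $\mathcal X'$. We may assume that $\Gamma$ is admissible with each of the two hypercubes. Let $\iota\colon\mathcal X'(\Gamma_M)\to\mathcal X'(\Gamma)$ be the inclusion of the image of $\mathcal X'(p)$. Choose $N$ as in Lemma 6.1 for the pair $\mathcal X'(\Gamma_M)$, $\mathcal X(M,\rho')$.

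Let $\eta$ range over suitably wound copies of the $2^\ell$ curves with $\rho'$-slopes in $\{0,1\}$. Wind $\boldsymbol\alpha$ and stretch the necks so that Proposition 5.1 holds modulo $\mathfrak u^N$, for both functors, with $\gamma=\Gamma$ and with $\gamma=\eta$. This involves finitely many tuples.

By Proposition 5.1, there is a cycle $c\in CF(\boldsymbol\alpha,\Gamma)$ modulo $\mathfrak u^N$ such that $\mathcal X_1(c)$ is homotopic to $\pi$. Reducing modulo $\mathfrak u$ and taking homology gives a commutative diagram
$$\begin{array}{ccccc}
H\overline{\operatorname{Mor}}(\mathcal X\eta,\mathcal X\Gamma)&\xleftarrow{\ \cong\ }&H\overline{CF}(\Gamma,\eta)&\xrightarrow{\ \cong\ }&H\overline{\operatorname{Mor}}(\mathcal X'\eta,\mathcal X'\Gamma)\\[2pt]
\big\downarrow{\scriptstyle\pi}&&\big\downarrow{\scriptstyle\mu_2(c,-)}&&\big\downarrow{\scriptstyle\mathcal X'_1(c)}\\[2pt]
H\overline{\operatorname{Mor}}(\mathcal X\eta,\mathcal X\boldsymbol\alpha)&\xleftarrow{\ \cong\ }&H\overline{CF}(\boldsymbol\alpha,\eta)&\xrightarrow{\ \cong\ }&H\overline{\operatorname{Mor}}(\mathcal X'\eta,\mathcal X'\boldsymbol\alpha).
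\end{array}$$
The idempotent $p$ acts compatibly on the three groups of the top row. The left vertical map restricts to an isomorphism from the image of $p$ onto its target. Hence so does the right vertical map. Thus $\mathcal X_1'(c)\,\iota$ induces an isomorphism on $H\overline{\operatorname{Mor}}(\mathcal X'\eta,-)$ for each $\eta$.

By the choice of $N$, there is a closed morphism
$$g\colon\mathcal X'(\Gamma_M)\to\mathcal X(M,\rho')$$
over $\Bbbk$ which is homotopic to $\mathcal X_1'(c)\,\iota$ modulo $\mathfrak u$. By Lemma 2.1, $\operatorname{Mor}(\mathcal X'\eta,\operatorname{Cone}g)$ is acyclic for each $\eta$. By Lemma 2.3 and Proposition 5.1, every $\mathcal D[T^{\mathbf n}]$ is homotopy equivalent to an iterated cone of the modules $\mathcal X'\eta$. So $g$ is a homotopy equivalence, by Corollary 3.4. This proves the first claim.

For the second claim, choose $\rho$ with $\beta_\lambda=\gamma^1\times\dots\times\gamma^\ell$. Write $\mathbb X$ for the functor of weight $(1,\dots,1)$. The link surgery formula [Zem23, Corollary 6.2 and Theorem B.1] gives
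$$\mathbf{CF}^-(M(\gamma^1,\dots,\gamma^\ell))\simeq\mathbb X(\mathcal X(M,\rho))\simeq\mathbb X(\mathcal X^\rho(\Gamma_M)).$$
By Lemma 3.1(2) and Proposition 5.1, the last complex is homotopy equivalent to $\operatorname{Mor}(\mathcal X^\rho(\beta_\lambda),\mathcal X^\rho(\Gamma_M))$. By Theorem 1.3, its homology is $\operatorname{Hom}(\Gamma_M,\beta_\lambda)$. ∎
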